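\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}{Definition}
\newcommand{\EXP}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\IND}{\mathbb{I}}
\newcommand{\Np}{\mathbb{N}_+}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\Fb}{\overline{F}}

\begin{document}
\title{Adaptive Coding on Finite and Countable Alphabets:\\ The Minimax Redundancy of Mixing Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cost of universal lossless coding is well understood for memoryless and Markov sources, while no rate at all is possible for general ergodic sources. Between these extremes lie the mixing sources, the standard model of weak dependence. This paper determines the order of their minimax redundancy, on finite alphabets and on countable alphabets under an envelope condition, and shows that one online code attains it without knowing the envelope or the mixing rate.

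On a finite alphabet, a $\beta$-mixing rate $b$ gives redundancy of order $(n/\log n)\sum_{k<\log n}b(k)$. Under $\phi$-mixing the sum stops at $\log\log n$. Under $\psi$-mixing or finite dependence the order is $n/\log n$, so the Lempel--Ziv rate cannot be improved. Under $\alpha$- or $\rho$-mixing the redundancy is linear, even at an exponential mixing rate. On countable alphabets, we bound the minimax redundancy of $\beta$-mixing envelope classes on both sides by one explicit functional of the tail and the rate. For a Fr\'echet envelope and $b(k)\asymp k^{-s}$, the order is $n/\log n$ if $s>1$ and $n(\log\log n)^{1+s}/(\log n)^s$ if $s\le1$.
\end{abstract}

\section{Introduction}

A \emph{source} is a stationary process $X=(X_i)_{i\in\mathbb Z}$ with values in $\Np=\{1,2,\dots\}$. We write $\PROB$ for its law and $\PROB_n$ for the law of the message $X_{1:n}=X_1,\dots,X_n$. Through arithmetic coding and the Kraft inequality, a lossless code for such messages is identified with a \emph{coding distribution} $Q_n$. Its expected excess length over the entropy is the \emph{redundancy}
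\[
D(\PROB_n,Q_n)=\EXP\log\frac{\PROB_n(X_{1:n})}{Q_n(X_{1:n})}.
\]
Logarithms are in base $2$, and $u_n\asymp v_n$ means that $u_n/v_n$ eventually lies between two positive constants.

\subsection{Universal source coding}

For a class $\Lambda$ of sources, the \emph{maximal} and \emph{minimax} redundancies are
\[
R^+(Q_n,\Lambda_n)=\sup_{\PROB\in\Lambda}D(\PROB_n,Q_n),\qquad R^+(\Lambda_n)=\inf_{Q_n}R^+(Q_n,\Lambda_n).
\]
On a finite alphabet, $R^+(\Lambda_n)$ has order $\log n$ for Markov sources of a given order, and order $\sqrt n$ for renewal sources \cite{CS96}. Shields \cite{Sh93} proved that ergodic sources admit no universal redundancy rate. Shields and Weiss \cite{SW95} proved the same for stationary codings of i.i.d.\ processes, a class that contains the finitely dependent sources, and concluded that each subclass needs its own analysis.

The closest such analysis is that of Wu, Hosseini and Santhanam \cite{WHS18}. They treat binary sources whose conditional probabilities depend continuously on the past, and obtain for instance a lower bound of order $n/(\log n)^{2c-1}$ for the continuity rate $k^{-c}$, $c>1$. Mixing does not imply continuity of this kind. To our knowledge, the order of the minimax redundancy was not known for any of the classical mixing conditions.

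\subsection{Adaptive source coding}

A sequence $(Q_n)$ is \emph{adaptive within a constant factor} over a collection of classes if $R^+(Q_n,\Lambda_n)=O_\Lambda(1)\,R^+(\Lambda_n)$ for each class $\Lambda$ of the collection. On a countable alphabet adaptivity is the natural goal, because no code is universal for all memoryless sources \cite{Ki78,GPM94}.

Boucheron, Garivier and Gassiat \cite{BGG09} introduced \emph{envelope classes}, in which the marginal distribution is dominated by a summable function. Adaptive codes for light-tailed envelopes were given in \cite{Bo11,BBG14}. Boucheron, Gassiat and Ohannessian \cite{BGO15} reached heavy-tailed max-stable envelopes within a factor $\log n$, and asked what adaptivity costs on countable alphabets. Sharper minimax bounds were obtained in \cite{AJOS14}, and the factor was lowered to $\log\log n$ in \cite{BBG16}.

All these papers assume independent symbols. Their motivating example, natural language, has both heavy tails and memory. It is therefore important to know what remains of the theory under weak dependence.

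\subsection{Contributions and organization of the paper}

Theorem \ref{thm:main} treats classes defined by an envelope and a $\beta$-mixing rate. It bounds their minimax redundancy on both sides by one functional, and the upper bound is attained by a single code. The polynomial rates of the memoryless theory do not survive: as soon as some short-range dependence is allowed, the redundancy is at least of order $n/\log n$.

Theorem \ref{thm:finite} treats the five classical mixing conditions on every finite alphabet. For a mixing rate $b$, it gives the following orders, all attained by the same code.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l}
condition & minimax redundancy\\\hline
$\psi$-mixing, finite dependence & $n/\log n$\\
$\phi$-mixing & $(n/\log n)\sum_{k<\log\log n}b(k)$\\
$\beta$-mixing & $(n/\log n)\sum_{k<\log n}b(k)$\\
$\alpha$- or $\rho$-mixing, $b(k)\ge2^{-k/100}$ & $n$
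\end{tabular}
\end{center}
The order $n/\log n$ is that of the Lempel--Ziv code on memoryless and Markov sources \cite{LS97,Sa97}, where it is far from optimal. Corollary \ref{cor:onedep} shows that no code improves on it over the one-dependent sources with five letters, however weak their dependence at lag one.

Section \ref{sec:classes} defines the classes and Section \ref{sec:code} the code. Section \ref{sec:main} states the main results and derives them from the lower bounds of Section \ref{sec:lower} and the upper bounds of Section \ref{sec:upper}. The appendices contain the classical tools that we use and the proofs of the technical lemmas.

\section{Mixing Envelope Classes}\label{sec:classes}

\subsection{Mixing coefficients}

\begin{dfn}[\textsc{mixing coefficients}]
Let $k\ge1$. The coefficients $\alpha(k)$, $\phi(k)$ and $\psi(k)$ are the suprema of $|\PROB(E\cap H)-\PROB(E)\PROB(H)|$ divided respectively by $1$, $\PROB(E)$ and $\PROB(E)\PROB(H)$, over non-null events $E\in\sigma(X_{\le0})$ and $H\in\sigma(X_{\ge k})$. The coefficient $\rho(k)$ is the maximal correlation between square-integrable functions of $X_{\le0}$ and of $X_{\ge k}$. The coefficient $\beta(k)\in[0,1]$ is the total variation distance between the law of $(X_{\le0},X_{\ge k})$ and the product of its marginals. We set $\beta(0)=\phi(0)=1$.
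\end{dfn}

These sequences are non-increasing, and they satisfy $\alpha\le\beta\le\phi\le\psi$ and $\alpha\le\rho$ \cite{Br05}. A source is \emph{$m$-dependent} if $\beta(m+1)=0$. A \emph{mixing rate} is a non-increasing sequence $(b(k))_{k\ge0}$ with $b(0)=1$ and limit $0$. Its partial sums are
\[
B(t)=\sum_{0\le k<t}b(k).
\]

\subsection{Source classes}

\begin{dfn}[\textsc{mixing envelope classes}]
An \emph{envelope} is an ultimately non-increasing function $f:\Np\to(0,1]$ such that $\sum_jf(j)>1$ and $\sum_jf(j)(\log j)^q<\infty$ for some $q>1$. Its tail is $\Fb(x)=\sum_{j>x}f(j)$. The class $\Lambda(f,b)$ consists of the sources with
\[
\PROB\{X_0=j\}\le f(j)\quad(j\ge1),\qquad \beta(k)\le b(k)\quad(k\ge1).
\]
\end{dfn}

The moment condition with $q=1$ is what finite entropy requires, so the assumption is mild. It holds for the max-stable envelopes of \cite{BGO15}, whose tails satisfy $\Fb(x)=O(x^{-c})$ for some $c>0$. Among these, the \emph{Fr\'echet} envelopes are those for which $\Fb$ is regularly varying with a negative index $-1/\gamma$.

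On finite alphabets we leave a fixed number of lags free, which excludes degenerate cases such as $b(1)=0$.

\begin{dfn}[\textsc{finite-alphabet mixing classes}]
For $A\ge2$ and $\xi\in\{\alpha,\rho,\beta,\phi,\psi\}$, the class $\Gamma^\xi(A,b)$ consists of the sources on $\{1,\dots,A\}$ with $\xi(k)\le b(k)$ for all $k>k_*$. Here $k_*$ is a sufficiently large absolute constant.
\end{dfn}

\section{The CWC-code}\label{sec:code}

\subsection{Construction of the \textsc{cwc}-code}

The \emph{context-weighted censoring} code combines two known devices, censoring of large symbols \cite{BGG09} and weighting over Markov orders \cite{Ry84}. Let
\[
g(j)=\frac1{j(j+1)},\qquad \ell(j)=-\log g(j)\ge1 .
\]
Extend the probability $g$ multiplicatively, and the length $\ell$ additively, to words.

For a threshold $M\ge0$, let $\tilde y=y$ if $y\le M$ and $\tilde y=0$ otherwise. Let $n_i^z$ be the number of occurrences of $z$ in $\tilde y_{1:i}$. The censoring code $W_M$ applies Laplace's rule to $\tilde y$ and spells out the censored symbols:
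\[
W_M(y\mid y_{1:i})=\frac{n_i^{\tilde y}+1}{i+M+1}\times\begin{cases}1&\text{if }y\le M,\\(M+1)g(y)&\text{if }y>M.\end{cases}
\]
In particular $W_0=g$. We mix over thresholds by setting $W=\sum_{j\ge0}2^{-j-1}W_{2^j-1}$.

For a context $c\in\Np^K$, let $x[c]$ be the subsequence of those $x_i$, $K<i\le n$, for which $x_{i-K:i-1}=c$. The \textsc{cwc}-code is
\[
Q_n(x_{1:n})=\sum_{K\ge1}g(K)\,g(x_{1:K\wedge n})\prod_{c\in\Np^K}W(x[c]).
\]
These distributions are consistent in $n$, so the code is online, and it has no tuning parameter. The analysis only uses the terms with $K,j\le\log n$. When $n$ is known the other terms may be dropped, which leaves $O(\log^2n)$ counter updates per symbol.

\subsection{The redundancy functional}

For an integer $k\ge1$ define
\begin{equation}\label{eq:Phi}
\Phi(k)=\frac{B(k)}k+\Psi(k),\qquad\Psi(k)=\sum_{l\ge1}\min\bigl\{\Fb(2^l),\,b(\lceil k/l\rceil)\bigr\},
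\end{equation}
and put $\Phi(t)=\Phi(\lceil t\rceil)$ for real $t>0$. Both terms are non-increasing in $k$, and $\Phi(k)\ge1/k$.

The functional is meant to be read at $k\approx\log n$, since a message of length $n$ only reveals the statistics of words that carry about $\log n$ bits. The first term is the loss per symbol from ignoring longer contexts. The second comes from bursts of large symbols. A run of $k/l$ symbols of $l$ bits each cannot be learned, and the time spent in such runs is limited both by the envelope and by the mixing rate.

\section{Main Results}\label{sec:main}

From now on, $Q_n$ denotes the \textsc{cwc}-code.

\subsection{Adaptivity to mixing envelope classes}

\begin{thm}[\textsc{redundancy of mixing envelope classes}]\label{thm:main}
For every envelope $f$ there is an integer $k_0$ with the following property. If $b(k_0)>0$ and $\Lambda=\Lambda(f,b)$, then for all large $n$
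\[
\kappa^{-1}\,n\,\Phi(\kappa\log n)\le R^+(\Lambda_n)\le R^+(Q_n,\Lambda_n)\le\kappa\,n\,\Phi(\kappa^{-1}\log n).
\]
The constant $\kappa$ depends only on $f$ and $b(k_0)$.
\end{thm}

\begin{proof}
Let $\lambda=\lceil\log n\rceil$ and let $l_0$ be as in Lemma \ref{lem:burst}. Each of the first $l_0$ terms of $\Psi(l_0\lambda)$ is at most $b(\lambda)\le B(\lambda)/\lambda$. Hence
\[
\Phi(l_0\lambda)\le(1+l_0)\frac{B(\lambda)}\lambda+\sum_{l>l_0}\min\bigl\{\Fb(2^l),b(\lceil l_0\lambda/l\rceil)\bigr\}.
\]
By Lemmas \ref{lem:hidden} and \ref{lem:burst}, both terms are at most a constant times $R^+(\Lambda_n)/n$.

For the upper bound, take $a$ from Lemma \ref{lem:heavy} and put $k=\lfloor(\log n)/(12a)\rfloor$. Apply Lemma \ref{lem:oracle} with $K=2k$ and $t=4ak$, Lemma \ref{lem:beta} with $2a$ in place of $a$, and Lemma \ref{lem:heavy} at lengths $2k$ and $4k$. Uniformly over $\Lambda$,
\[
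D(\PROB_n,Q_n)\le\bigl(6(8a+3)+48+96\bigr)\,n\,\Phi(k)+O(\sqrt n\log n).
\]
The remainder is negligible because $\Phi(k)\ge1/k$.
\end{proof}

\begin{cor}[\textsc{adaptivity and rates}]\label{cor:rates}
In the setting of Theorem \ref{thm:main}:
\begin{enumerate}[(i)]
\item If $b(k)=O(b(2k))$, then $R^+(\Lambda_n)\asymp R^+(Q_n,\Lambda_n)\asymp n\Phi(\log n)$.
\item If $f$ is max-stable and $b(k)=O(k^{-s})$ with $s>1$, both redundancies have order $n/\log n$.
\item If $f$ is Fr\'echet and $b(k)\asymp k^{-s}$ with $0<s\le1$, both have order $n(\log\log n)^{1+s}/(\log n)^s$.
\item If $f$ is max-stable, their ratio is $O((\log\log n)^2)$ without any regularity of $b$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (i), a termwise comparison gives $\Phi(k)=O(\Phi(2k))$. If $f$ is max-stable, there is an integer $L=O(\log k)$ with $\sum_{l>L}\Fb(2^l)\le1/k$. Then
\[
\Psi(k)\le L\,b(\lceil k/L\rceil)+1/k\le(L^2+1)B(k)/k .
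\]
This gives (ii), (iv) and the upper bound in (iii). If $f$ is Fr\'echet, then $\Fb(2^l)\ge k^{-s/2}$ for $l\le c\log k$, with $c>0$ small and $k$ large. These terms contribute the order $(\log k)^{1+s}k^{-s}$ to $\Psi(k)$, which completes (iii).
\end{proof}

For memoryless sources under a Fr\'echet envelope, the minimax redundancy is $n^{\gamma/(1+\gamma)+o(1)}$ \cite{BGO15}. Under dependence, the index $\gamma$ no longer affects the order.

\subsection{Adaptivity to mixing classes on finite alphabets}

\begin{thm}[\textsc{the five mixing conditions}]\label{thm:finite}
Let $A\ge2$, let $b$ be any mixing rate, and let $\Gamma=\Gamma^\xi(A,b)$. With constants that depend only on $A$,
\[
R^+(\Gamma_n)\asymp R^+(Q_n,\Gamma_n)\asymp
\begin{cases}
n/\log n&\text{if }\xi=\psi,\\
nB(\log\log n)/\log n&\text{if }\xi=\phi,\\
nB(\log n)/\log n&\text{if }\xi=\beta,\\
n&\text{if }\xi\in\{\alpha,\rho\}\text{ and }b(k)\ge2^{-k/100}\text{ for all }k>k_*.
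\end{cases}
\]
\end{thm}

\begin{proof}
For the upper bounds, apply Lemma \ref{lem:oracle} with $k=\lfloor(\log n)/(12\ell(A))\rfloor$, $K=2k$ and $t=4k\ell(A)$. Since $S_{2K}\le t$, the redundancy is at most $n(h_K-h)+O(\sqrt n\log n)$, which is always $O(n)$. For $\xi=\beta$, use Lemma \ref{lem:beta} with $a=2\ell(A)$. For $\xi=\phi$, use Lemma \ref{lem:phi}. For $\xi=\psi$, use \eqref{eq:info} and
\[
I(X_{\le0};X_{1:K})\le k_*\log A+\log(1+\psi(k_*+1)).
\]

For the lower bounds it suffices to treat $A=2$, and Lemma \ref{lem:binary} transfers examples from any alphabet of at most sixteen letters. For $\psi$, transfer Corollary \ref{cor:onedep}, which gives $k_*$-dependent sources. For $\alpha$ and $\rho$, transfer Lemma \ref{lem:rho}, noting that $\lfloor k/36\rfloor/2\ge k/100$ for $k>k_*$.

For $\beta$ and $\phi$, apply Lemma \ref{lem:hidden} on three letters to the rate $b'$ defined by $b'(k)=1$ for $k\le k_0$ and $b'(k)=b(36k)$ for $k>k_0$. Here $k_0$ is absolute. If $k_*\ge18(k_0+1)$, then $b'(\lfloor k/18\rfloor)\le b(k)$ for $k>k_*$. The partial sums of $b'$ are at least $B/36$, and the bounds follow.
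\end{proof}

Several questions remain. We have not identified the leading constants, or decided whether adaptivity within $1+o(1)$ is possible. For irregular rates on infinite alphabets, the two sides of Theorem \ref{thm:main} may have different orders. Classes with $\alpha$- or $\rho$-mixing faster than $2^{-k/100}$ are not covered. Finally, our lower bounds are minimax statements, in which the hard sources depend on $n$.

\section{Minimax Redundancy of Mixing Classes}\label{sec:lower}

If a class $\Lambda$ contains a family $(\PROB_\theta)$ and $\theta$ is random, then $R^+(\Lambda_n)\ge I(\theta;X_{1:n})$. In the spirit of \cite{Sh93,SW95}, our parameter is a table too large to be learned from $n$ symbols. The difficulty is to make the source consult this table over distances of order $\log n$, while a much shorter gap separates past from future. We achieve this with checks that vanish under a single erasure. They are a vector form of the semilinear quasigroups of order four \cite{KP09}. Throughout this section $\lambda=\lceil\log n\rceil$ and $n$ is large.

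\subsection{Building a Bayes model}

Fix a letter $*$, called the \emph{marker}, and a background distribution $p$ with $p(*)=0$. Fix a set $\mathcal D\subset\Np$ of \emph{types}. Each type $d$ comes with:
\begin{itemize}
\item a rate $\pi_d\ge0$, a cell length $w_d\ge1$ and a number of cells $L_d\ge2$;
\item a law $\nu_d$ on marker-free words of length $w_d$, called \emph{cells};
\item a map $(u,v)$ from cells to $\Ft^d\times\Ft^d$ whose value is uniform under $\nu_d$.
\end{itemize}
Put $N_d=L_dw_d$ and $\pi=\sum_d\pi_d$. We assume that $\sum_d d\,\pi_d<\infty$ and that, for some $N$ and all $d$,
\begin{equation}\label{eq:cond}
N_d\le N\le n/3,\qquad\pi N\le1/10,\qquad d(L_d-1)\ge\lambda .
\end{equation}

The parameter $\theta$ consists of one table $\theta_d:(\Ft^d)^{L_d-1}\to\Ft^d$ for each type. A \emph{phrase} of type $d$ is a sequence of $L=L_d$ independent cells of law $\nu_d$, conditioned on
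\begin{equation}\label{eq:check}
u_1+\dots+u_L=0,\qquad v_1+\dots+v_L=\theta_d(u_1,\dots,u_{L-1}).
\end{equation}
Given any $L-1$ cells, exactly one value of $(u,v)$ for the remaining cell satisfies \eqref{eq:check}. The conditioning event therefore has probability $4^{-d}$, and we obtain the \emph{erasure property}: any $L-1$ cells of a phrase are independent with law $\nu_d$. In particular the \emph{key} $(u_1,\dots,u_{L-1})$ is uniform, whatever $\theta$ is.

Let $(Y_i)_{i\in\mathbb Z}$ be i.i.d., equal to $d$ with probability $\pi_d$ and to $0$ with probability $1-\pi$. Given $Y$, build $X$ as follows, all choices being independent.
\begin{itemize}
\item If $Y_i\ne0$, set $X_i=*$.
\item If $Y_i=d$ and $Y$ vanishes on $[i-N_d,i-1]$, fill this interval with a phrase of type $d$. Such intervals are disjoint.
\item Fill every other site with a letter of law $p$.
\end{itemize}
This defines a stationary source $\PROB_\theta$. A type is \emph{hidden} if $\nu_d=p^{\otimes w_d}$. Its \emph{range} $r_d$ is $w_d$ if it is hidden and $N_d$ otherwise. The next lemma, proved in Appendix \ref{app:proofs}, shows that a type creates no dependence at lags of $2r_d$ or more.

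\begin{lem}[\textsc{mixing of the model}]\label{lem:mix}
Let $\delta(k)=\sum_{d:\,r_d>k/2}\pi_dN_d$. For every $\theta$ and $k\ge1$ we have $\beta(k)\le3\delta(k)$. If every type is hidden and satisfies $4^d\le L_d$, then also $\phi(k)\le10\,\delta(k)$.
\end{lem}

\subsection{Computing the Bayes redundancy}

Under the prior, all entries of all tables are independent and uniform.

\begin{lem}\label{lem:bayes}
If there is only one type, or if all types are at least $128$, then
\[
I(\theta;X_{1:n})\ge\frac n8\sum_d d\,\pi_d .
\]
\end{lem}

\begin{proof}
Given $Y_{1:n}$, consider the phrases that lie in $[1,n]$ together with their markers. There are at most $n/3$ of them. Their keys are independent of each other and of $\theta$, and each is uniform on a set of size at least $n$. The message reveals the table entry at each key. Hence
\[
I(\theta;X_{1:n},Y_{1:n})\ge\sum_dd\,\EXP K_d,
\]
where $K_d$ is the number of distinct keys of type $d$. The expected number of phrases of type $d$ is $(n-N_d)\pi_d(1-\pi)^{N_d}\ge3n\pi_d/5$. Each has a new key with probability at least $2/3$, so $\EXP K_d\ge n\pi_d/4$.

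Finally, $I(\theta;X_{1:n})\ge I(\theta;X_{1:n},Y_{1:n})-H(Y_{1:n}\mid X_{1:n})$. The message shows where $Y$ is non-zero, so the last entropy vanishes if there is one type. In general it is at most $n\sum_d\pi_d\ell(d)$, and $\ell(d)\le d/8$ for $d\ge128$.
\end{proof}

\begin{cor}[\textsc{one-dependent sources}]\label{cor:onedep}
Let $0<\epsilon\le1$. For large $n$, the one-dependent sources on five letters with $\phi(1)\le\epsilon$ have minimax redundancy at least $\epsilon n/(80(\lceil\log n\rceil+1))$.
\end{cor}

\begin{proof}
Let $p$ be uniform on the four letters other than $*$, identified with $\Ft\times\Ft$. Use the single hidden type $d=1$, with $w_1=1$, $L_1=N=\lambda+1$ and $\pi_1=\epsilon/(10N)$. Then $\delta(1)=\epsilon/10$ and $\delta(2)=0$. Apply Lemmas \ref{lem:mix} and \ref{lem:bayes}.
\end{proof}

\subsection{Bounding the minimax redundancy}

Hidden types produce the first term of \eqref{eq:Phi}.

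\begin{lem}\label{lem:hidden}
Let $f$ be an envelope, or the indicator of $\{1,2,3\}$. There is $k_0=k_0(f)\ge8$ such that, if $b(k_0)>0$, the class $\Lambda(f,b)$ has minimax redundancy at least $c\,nB(\log n)/\log n$ for large $n$. Its subclass defined by $\phi\le b$ has minimax redundancy at least $c\,nB(\log\log n)/\log n$. The constant $c>0$ depends only on $f$ and $b(k_0)$.
\end{lem}

\begin{proof}
Choose $*$ with $f(*)>0$ and $\sum_{j\ne*}f(j)>1$. For some $\eta_0>0$ there are distinct distributions $p',p''\le(1-\eta_0)f$ that vanish at $*$. By the law of large numbers, some set $H$ of words of some length $s$ satisfies $p'^{\otimes s}(H)<1/2<p''^{\otimes s}(H)$. By continuity, a convex combination $p$ of $p'$ and $p''$ satisfies $p^{\otimes s}(H)=1/2$. Thus $2sd$ letters of law $p$ yield $2d$ exactly fair bits.

Let $T=\lambda$ for the first claim and $T=(\log\lambda)/4$ for the second, and put $J=\lfloor\log T\rfloor$. Use the hidden types $d=2^j$, $7\le j\le J$, with
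\[
w_d=2sd,\qquad L_d=1+\lceil\lambda/d\rceil,\qquad N=6s\lambda,\qquad\pi_d=\frac{b_j-b_{j+1}}{10N},
\]
where $b_j=b(4s2^j)$ for $j\le J$ and $b_{J+1}=0$. Condition \eqref{eq:cond} holds. For the second claim we also have $4^d\le\sqrt\lambda\le L_d$.

By the erasure property, $X_0$ is the marker with probability $\pi$ and has law $p$ otherwise, so its law is below $f$ for large $n$. Since $r_{2^j}>k/2$ means $4s2^j>k$, telescoping gives $\delta(k)\le b(k)/10$. By Lemma \ref{lem:mix}, every $\PROB_\theta$ lies in the required class. With $k_0=512s$, summation by parts and monotonicity give
\[
\sum_dd\,\pi_d\ge\frac1{20N}\sum_{j=7}^J2^jb_j\ge\frac1{80sN}\sum_{k_0\le k<4T}b(k)\ge\frac{B(4T)}{80sN\,(1+k_0/b(k_0))}.
\]
Lemma \ref{lem:bayes} completes the proof.
\end{proof}

Phrases made of large symbols produce the second term.

\begin{lem}\label{lem:burst}
Let $f$ be an envelope, let $b(k_0)>0$ and let $\Lambda=\Lambda(f,b)$. There are $l_0=l_0(f)$ and $c=c(f,b(k_0))>0$ such that, for large $n$,
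\[
R^+(\Lambda_n)\ge c\,n\sum_{l>l_0}\min\bigl\{\Fb(2^l),b(\lceil l_0\lambda/l\rceil)\bigr\}.
\]
\end{lem}

\begin{proof}
Keep $*$, $p$ and $\eta_0$, and put $\eta=\min\{\eta_0,f(*),b(k_0)\}$. Choose $l_0\ge24$ such that $2^{l_0}\ge*$ and $f$ is non-increasing beyond $2^{l_0}$. Let $\zeta$ be the largest term of the sum, attained at $l_1>l_0$. We may assume that $\zeta>0$. Define
\[
\mu_l=\min\{\Fb(2^l),\zeta\}-\min\{\Fb(2^{l+1}),\zeta\}\qquad(l\ge1).
\]
These weights vanish for $l<l_1$, sum to $\zeta$, and satisfy $0\le\mu_l\le2^lf(2^l)$. Moreover $\sum_ll\mu_l=\sum_{l\ge1}\min\{\Fb(2^l),\zeta\}$ is finite and is at least the sum in the statement.

Let $m=\lceil\lambda/(l_1-1)\rceil$ and $N=4m$. For each $l\ge l_1$ introduce the type $d=m(l-1)\ge\lambda$, with $L_d=2$ and $\pi_d=\eta\mu_l/(10N)$. Its cells consist of $2m$ independent uniform letters of $(2^{l-1},2^l]$, so they carry exactly $2d$ fair bits. Condition \eqref{eq:cond} holds.

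For $l\ge l_1$, a letter $j\in(2^{l-1},2^l]$ has probability at most $p(j)+\pi_dN2^{1-l}\le(1-\eta_0)f(j)+\eta f(2^l)\le f(j)$. The marker has probability $\pi\le f(*)$, and any other letter $j$ has probability at most $p(j)$. So the envelope is respected.

By Lemma \ref{lem:mix}, $\beta(k)\le\eta\zeta$ for $1\le k<8m$ and $\beta(k)=0$ for $k\ge8m$. If $l_1\le\lambda$, then $8m\le24\lambda/l_1\le l_0\lambda/l_1$, so $b(8m)\ge\zeta$. If $l_1>\lambda$, then $m=1$ and $b(8m)\ge b(k_0)\ge\eta$. In both cases $\PROB_\theta\in\Lambda$. Lemma \ref{lem:bayes} gives $R^+(\Lambda_n)\ge(\eta n/320)\sum_l(l-1)\mu_l\ge(\eta n/640)\sum_ll\mu_l$.
\end{proof}

\subsection{Strong mixing and binary alphabets}

Under $\rho$-mixing the table can be consulted at every site. Let $L=\lambda+1$, let $\theta:\Ft^L\to\Ft$, and let $U,V,Y$ be independent sequences of fair bits. Define a source on sixteen letters by $X_i=(U_i,V_i,Y_i,Y_i')$, where
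\begin{equation}\label{eq:rho}
Y'_i=Y_{i-L}+\omega_i+\theta(V_{i-L+1:i}),\qquad\omega_i=\sum_{0\le j<L/2}U_{i-L+j}\,U_{i-j}\pmod 2 .
\end{equation}
The quadratic form $\omega_i$ acts as an inner-product extractor \cite{CG88}. It makes past and future nearly uncorrelated, although they share many bits of information.

\begin{lem}\label{lem:rho}
The sources \eqref{eq:rho} satisfy $\rho(k)\le2^{-\lfloor k/2\rfloor/2}$ for all $\theta$ and $k\ge1$. Their minimax redundancy is at least $(n-L)/2$.
\end{lem}

The passage to two letters rests on the finitely dependent processes of Holroyd and Liggett \cite{HL16}.

\begin{lem}\label{lem:binary}
To every source $Z$ on $\{1,\dots,16\}$ one can associate a binary source $X$ such that $\xi_X(k)\le\xi_Z(\lfloor k/18\rfloor)$ for $k>k_*$ and $\xi\in\{\beta,\phi,\rho\}$. The minimax redundancy of the image of a class at length $n$ is at least that of the class at length $\lfloor n/18\rfloor-1$.
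\end{lem}

Both lemmas are proved in Appendix \ref{app:proofs}.

\section{Analysis of the \textsc{cwc}-Code}\label{sec:upper}

Consider a source with $\EXP\ell(X_0)<\infty$, and hence with finite entropy. Put
\[
S_k=\ell(X_{1:k}),\qquad h_k=H(X_0\mid X_{-k:-1}),\qquad h=\lim_kh_k .
\]
We first reduce the redundancy to two quantities, the error of a Markov approximation and the cost of heavy contexts. We then bound each of them. Lemmas \ref{lem:beta}, \ref{lem:phi} and \ref{lem:heavy} are proved in Appendix \ref{app:proofs}.

\subsection{Codelength of the mixture}

\begin{lem}\label{lem:oracle}
For $K\ge1$ and $1\le t\le(\log n)/3$, with an absolute constant in the remainder,
\[
D(\PROB_n,Q_n)\le n(h_K-h)+\frac{2n}K\,\EXP[S_{2K};S_{2K}>t]+K\,\EXP\ell(X_0)+\ell(K)+O(\sqrt n\log n).
\]
\end{lem}

\begin{proof}
Keep only the term of order $K$ in $Q_n$. Call a context $c$ \emph{light} if $\ell(c)\le t$, and \emph{heavy} otherwise. By the Kraft inequality there are at most $2^t$ light contexts.

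In a light context keep only the threshold $M=2^j-1$, where $j=\lceil t/2\rceil$. Laplace's rule on $M+1$ letters is within $M\log(n+1)$ bits of any product distribution. We compare it with the conditional law of $\tilde X_0$ given the context. The reference codelengths have total expectation at most $nh_K$. The overheads add up to at most $2^t(j+1+2^j\log(n+1))=O(\sqrt n\log n)$. A censored symbol $X_i$ costs at most $\ell(X_i)$ further bits, and it satisfies $\ell(X_i)>t$.

In a heavy context use $W\ge g/2$, which costs at most $1+\ell(X_i)\le2\ell(X_i)$ bits per position. The extra cost at position $i$ is therefore always at most $2\ell(X_i)\IND\{\ell(X_{i-K:i})>t\}$. By stationarity its expectation may be averaged over $K<i\le2K$, which bounds it by $(2/K)\EXP[S_{2K};S_{2K}>t]$. To conclude, subtract $H(X_{1:n})\ge nh$.
\end{proof}

\subsection{Markov approximation}

The usual way to bound $h_k-h$ is through
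\begin{equation}\label{eq:info}
k(h_k-h)\le\sum_{i<k}(h_i-h)=I(X_{\le0};X_{1:k}).
\end{equation}
This can be wasteful on infinite alphabets, because a burst of large symbols may straddle the origin. The proof of the next lemma instead cuts the context at a place where the symbols are small.

\begin{lem}[\textsc{$\beta$-mixing sources}]\label{lem:beta}
For all $k\ge1$ and $a\ge1$,
\[
k(h_{2k}-h)\le6(4a+3)\sum_{i<k}\beta(i)+\EXP[S_{2k};S_{2k}>ak].
\]
\end{lem}

Under $\phi$-mixing one can restart at stopping times, and only the first $\log k$ lags matter.

\begin{lem}[\textsc{$\phi$-mixing sources}]\label{lem:phi}
Let the source have $A\ge2$ letters, let $k\ge2$ and let $m=\lceil\log k\rceil$. If $\phi(m)\le1/4$, then for an absolute constant $C$,
\[
k(h_k-h)\le I(X_{\le0};X_{1:k})\le C\log A\sum_{i=0}^m\phi(i).
\]
\end{lem}

\subsection{Cost of the heavy contexts}

\begin{lem}\label{lem:heavy}
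For every envelope $f$ there is $a\ge1$ such that, if $b(1)>0$ and $k$ is large enough, every source in $\Lambda(f,b)$ satisfies
\[
\EXP[S_k;S_k>ak]\le24\,k\,\Phi(k).
\]
\end{lem}

The proof follows the truncation and coupling scheme of Rio's Fuk--Nagaev inequality \cite[Chapter 6]{Ri17}.

\appendices

\section{Classical tools}\label{app:tools}

\emph{Berbee's coupling} (\cite{Be79}, \cite[Chapter 5]{Ri17}). Suppose that the law of $(T,T')$ is within $\beta$ in total variation of the product of its marginals. On an extended space there is a copy $T^*$ of $T'$, independent of $T$, with $\PROB\{T^*\ne T'\}\le\beta$. By iteration, functions of blocks of a source that are separated by lags of at least $m$ can be coupled with mutually independent copies, each differing from its original with probability at most $\beta(m)$.

\emph{Bennett's inequality} \cite[Theorem 2.9]{BLM13}. Let $T$ be a sum of independent variables with values in $[0,R]$, and let $\operatorname{var}T\le\sigma^2$. Then $\PROB\{T-\EXP T>Ry\}\le(\mathrm e\sigma^2/(R^2y))^y$ for $y>0$.

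\emph{Lindsey's lemma} (see \cite{CG88}). Let $x,y$ be independent uniform vectors over $\Ft$ and let $M$ be a matrix of rank $r$. Then $|\EXP[G(x)G'(y)(-1)^{x^\top My}]|\le2^{-r/2}\|G\|_2\|G'\|_2$. After a change of bases, this is the orthogonality of the Hadamard matrix of order $2^r$.

\emph{Finitely dependent subshifts} \cite{HL16}. A shift of finite type on $\mathbb Z$ is non-lattice if the possible return times of some allowed pattern have greatest common divisor $1$. Every such shift carries a stationary process that is $m$-dependent for some $m$.

\section{Proofs of Lemmas in the Main Text}\label{app:proofs}

\subsection*{Proof of Lemma \ref{lem:mix}}

Let $c=\lfloor k/2\rfloor$. Call a phrase \emph{crossing} if it contains the site $c$. There is at most one, and its marker is the first marker after $c$. Let $X'$, with law $\PROB'$, be obtained by refilling the crossing phrase with independent letters of law $p$. The construction of $X'_{\le c}$ uses only $Y_{\le c}$, and that of $X'_{>c}$ uses only $Y_{>c}$. Thus $X'_{\le c}$ is independent of $(Y_{>c},X'_{>c})$.

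Let $G$ be the event that the first marker after $c$ has a type $d$ with $r_d>k/2$ and a position $i\le c+N_d$. This event depends only on $Y_{>c}$ and has probability at most $\delta(k)$. Outside $G$, a crossing phrase has range at most $c$. If it is hidden, the cell that contains $c$ lies in $[1,k-1]$. If it is not hidden, the whole phrase lies there. By the erasure property, given $Y$ and outside $G$, the pairs $(X_{\le0},X_{\ge k})$ and $(X'_{\le0},X'_{\ge k})$ have the same law. The law of the first pair is therefore within $\delta(k)$ of a product law, and hence within $3\delta(k)$ of the product of its own marginals.

For the second claim, let $E$ and $H$ be events that depend on the sites $\le0$ and $\ge k$ respectively. On $G$, if $i>c+w_d$, the last cell of a crossing phrase lies to the right of $c$. Then $X_{\le0}$ and $X'_{\le0}$ have the same law given $Y$. If $i\le c+w_d$, the first law has density at most $4^d$ with respect to the second. Since $X'_{\le0}$ is independent of $Y_{>c}$,
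\[
|\PROB(E\cap H)-\PROB'(E)\PROB'(H)|\le\PROB'(E)\sum_{d:\,r_d>k/2}\pi_d(N_d+4^dw_d)\le\epsilon\,\PROB'(E),
\]
where $\epsilon=2\delta(k)\le1/5$. Taking $H$ or $E$ to be the whole space gives $|\PROB(E)-\PROB'(E)|\le\epsilon\PROB'(E)$ and $|\PROB(H)-\PROB'(H)|\le\epsilon$. Hence
\[
|\PROB(E\cap H)-\PROB(E)\PROB(H)|\le2\epsilon\PROB'(E)+\epsilon\PROB(E)\le5\epsilon\,\PROB(E).\tag*{\qedsymbol}
\]

\subsection*{Proof of Lemma \ref{lem:rho}}

For a finite set $I$ write $\chi_I(y)=(-1)^{\sum_{i\in I}y_i}$. The past $X_{\le0}$ is a function of $(U,V,Y)_{\le0}$. By \eqref{eq:rho}, the future $X_{\ge k}$ is a function of $(U,V,Y')_{\ge k}$. Given $(U,V)$, each of $Y$ and $Y'$ is a sequence of fair bits. Square-integrable functions $G$ of the past and $G'$ of the future thus have orthogonal expansions
\[
G=\sum_{I\subset(-\infty,L]}G_I\,\chi_{I-L}(Y),\qquad G'=\sum_{I\subset[k,\infty)}G'_I\,\chi_I(Y'),
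\]
where $G_I$ depends on $(U,V)_{\le0}$ and $G'_I$ on $(U,V)_{\ge k}$. Integrating over $Y$ gives
\[
\operatorname{cov}(G,G')=\sum_{\varnothing\ne I\subset[k,L]}\EXP\Bigl[G_IG'_I\,(-1)^{\sum_{i\in I}(\omega_i+\theta(V_{i-L+1:i}))}\Bigr].
\]

Fix such a set $I$, condition on $V$, and let $c=\lfloor k/2\rfloor$. The form $\sum_{i\in I}\omega_i$ is the sum of a function of $U_{\le c}$, a function of $U_{>c}$ and a bilinear form $\sum_{s\le c<t}M_{st}U_sU_t$. Let $i=\max I$. For $0\le j<c$ put $s_j=i-L+j$ and $t_j=i-j$. Since $k\le i\le L$, we have $s_j\le c<t_j$. A monomial $U_sU_t$ can occur in $\omega_{i'}$ only if $s+t=2i'-L$. It follows that $M_{s_jt_j}=1$, and that $M_{s_jt_{j'}}=0$ for $j>j'$. So $M$ has rank at least $c$.

By Lindsey's lemma, followed by the Cauchy--Schwarz inequality in $V$, the term of index $I$ is at most $2^{-c/2}\|G_I\|_2\|G'_I\|_2$ in absolute value. Summing over $I$ gives $\rho(k)\le2^{-c/2}$.

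Now let $\theta$ be uniform. For $L<i\le n$, the message reveals the value of $\theta$ at $V_{i-L+1:i}$. Two such windows, overlapping or not, coincide with probability $2^{-L}\le1/(2n)$. Each window is therefore new with probability at least $1/2$, and $I(\theta;X_{1:n})\ge(n-L)/2$. \qed

\subsection*{Proof of Lemma \ref{lem:binary}}

The $0$--$1$ sequences whose successive ones are $17$ or $18$ apart form a non-lattice shift of finite type. Let $T$ be a stationary $m$-dependent process in this shift, independent of $Z$, and take $k_*\ge m+18$. Cut $\mathbb Z$ into tiles that start at the ones of $T$, numbered so that tile $0$ contains the origin. On tile $j$, write the letter $2$ exactly $Z_j$ times and complete the tile with the letter $1$. The resulting process $X$ is stationary, because $Z$ is stationary and independent of $T$.

Tiles start exactly where a $1$ is followed by a $2$. Hence $Z_{1:\lfloor n/18\rfloor-1}$ is a fixed function of $X_{0:n-1}$, and the claim on redundancy follows by data processing.

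Let $k>k_*$, and let $J\ge\lfloor k/18\rfloor$ be the index of the tile that contains $k$. The past $X_{\le0}$ is a function of $(T_{\le0},Z_{\le0})$. The future $X_{\ge k}$ is a function of $(T_{\ge k-17},Z^+)$, where $Z^+=(Z_{J+i})_{i\ge0}$. The two pieces of $T$ are independent. Given $T$, the laws of $Z_{\le0}$ and of $Z^+$ do not depend on $T$, and their dependence coefficient is $\xi_Z(J)$. Integrating over $T$ proves the bounds for $\beta$ and $\phi$.

For $\rho$, let $G$ and $G'$ be functions of the past and the future. Then $\EXP[G\mid T]$ and $\EXP[G'\mid T]$ are independent, so
\[
\operatorname{cov}(G,G')=\EXP\operatorname{cov}(G,G'\mid T)\le\rho_Z(\lfloor k/18\rfloor)\sqrt{\operatorname{var}G\operatorname{var}G'}.\tag*{\qedsymbol}
\]

\subsection*{Proof of Lemma \ref{lem:beta}}

Here $\PROB(\cdot)$ denotes the probability of the realized values of its arguments. Fix $N\ge0$, write $X^*=X_{k+1:2k}$ and $S=S_{2k}$, and let
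\[
Z=\log\frac{\PROB(X^*\mid X_{-N:k})}{\PROB(X^*\mid X_{1:k})}.
\]
As $N\to\infty$, $\EXP Z$ tends to $\sum_{i=k}^{2k-1}(h_i-h)\ge k(h_{2k}-h)$. So it suffices to bound $\EXP Z$.

Take a window $X^\circ=X_{s+1:s+i}$ inside $[1,k]$, and put $X^-=X_{-N:s}$ and $X^+=X_{s+i+1:k}$. Since $\PROB(X_{-N:2k})\le\PROB(X^-,X^+,X^*)$,
\[
2^{Z-\ell(X^\circ)}\le\frac{\PROB(X^-,X^+,X^*)}{\PROB(X^-)\PROB(X^+,X^*)}\cdot\frac{\PROB(X^-)g(X^\circ)\PROB(X^+)}{\PROB(X_{-N:k})}\cdot\frac{\PROB(X^*\mid X^+)}{\PROB(X^*\mid X_{1:k})}.
\]
The event that the first factor exceeds $2$ has at least twice the probability under the joint law as under the product law. Its probability is therefore at most $2\beta(i)$. The other two factors have mean at most $1$, so each exceeds $2^i$ with probability at most $2^{-i}$. Hence
\begin{equation}\label{eq:window}
\PROB\{Z>\ell(X^\circ)+3i\}\le2\beta(i)+2\cdot2^{-i}.
\end{equation}

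For $1\le i\le k$, fix $\lfloor k/i\rfloor\ge k/(2i)$ disjoint windows of length $i$. If $S\le ak$, at least half of them satisfy $\ell(X^\circ)\le4ai$. If in addition $Z>(4a+3)i$, the event in \eqref{eq:window} occurs for at least half of the windows. By Markov's inequality,
\[
\PROB\{S\le ak,\ Z>(4a+3)i\}\le4\beta(i)+4\cdot2^{-i}.
\]
Summing over $i$ yields
\[
\EXP[\min(Z_+,S);S\le ak]\le(4a+3)\Bigl(5+4\sum_{1\le i<k}\beta(i)\Bigr).
\]

Let $\Delta$ be the positive part of $\log\bigl(g(X^*)/\PROB(X^*\mid X_{1:k})\bigr)$. Then $\PROB\{\Delta>x\}\le2^{-x}$, so $\EXP\Delta\le2$. Also $Z\le\ell(X^*)+\Delta$, whence $Z\le\min(Z_+,S)+\Delta$. Taking expectations, and bounding the minimum by $S$ on $\{S>ak\}$, proves the lemma. \qed

\subsection*{Proof of Lemma \ref{lem:phi}}

The first inequality is \eqref{eq:info}. For $t<s\le u\le k$ let $R_t(s,u)=\PROB(X_{s:u}\mid X_{\le t})/\PROB(X_{s:u})$. Given $X_{\le t}$, the event $\{\max_uR_t(s,u)>2\}$ is a disjoint union of cylinders in $X_{\ge s}$, each with conditional probability more than twice its stationary probability. Therefore
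\begin{equation}\label{eq:restart}
\PROB\bigl\{\max_uR_t(s,u)>2\bigm|X_{\le t}\bigr\}\le2\phi(s-t).
\end{equation}

Let $T$ be the least $i\in[0,m-1]$ with $R_0(i+1,k)\le2$, and let $T=m$ if there is none. By \eqref{eq:restart}, $\EXP T\le2\sum_{i=1}^m\phi(i)$.

Let $\tau_0=0$, and let $\tau_{j+1}$ be the least $u\in[\tau_j+m,k]$ with $R_{\tau_j}(\tau_j+m,u)>2$. Let $\tau_J$ be the last of these times that exists, and set $\tau_{J+1}=k+1$. Applying \eqref{eq:restart} at these stopping times gives $\PROB\{J\ge j\}\le(2\phi(m))^j$, so $\EXP J\le4\phi(m)$. Note that $T=m$ implies $J\ge1$.

Define a random family $\Pi$ of disjoint intervals. If $T<m$, it consists of $[T+1,k]$ alone. If $T=m$, it consists of the possibly empty intervals $[\tau_j+m,\tau_{j+1}-1]$, $0\le j\le J$. In the two cases:
\begin{itemize}
\item $\Pi$ has $1$ or $J+1$ members;
\item it leaves $T$ or at most $(J+1)m$ sites of $[1,k]$ uncovered;
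\item a prefix code describes it with $T+2$ or at most $J(m+1)+2$ bits.
\end{itemize}
Apply the chain rule at the times $\tau_j$ in the second case, and in both cases drop the uncovered sites. This gives
\[
\PROB(X_{1:k}\mid X_{\le0})\le\prod_{I\in\Pi}2\,\PROB(X_I).
\]

For each possible family, form the distribution on words of length $k$ that is the product of the stationary laws on its intervals and of the uniform law on the other sites. Mix these distributions with the weights of the prefix code. The mixture $\tilde Q$ has mass at most $1$ and does not depend on the past. Hence, for an absolute constant $C'$,
\[
I(X_{\le0};X_{1:k})\le\EXP\log\frac{\PROB(X_{1:k}\mid X_{\le0})}{\tilde Q(X_{1:k})}\le C'\log A\;\EXP[1+T+mJ].
\]
Since $m\phi(m)\le\sum_{i=1}^m\phi(i)$, the lemma follows. \qed

\subsection*{Proof of Lemma \ref{lem:heavy}}

The constants $C_1,C_2$ below depend only on $f$. Put $V_i=\lceil\log X_i\rceil$, so that $\ell(X_i)\le2V_i+1$. The envelope bounds $\EXP V_0^q$ uniformly over the class. Write $\epsilon=B(k)/k\le1$.

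\emph{Truncation.} Let $M$ be the least $l\ge1$ with $\Fb(2^l)\le b(\lceil k/l\rceil)$. For large $k$ we have $\Fb(2^k)\le b(1)$, so $M\le k$. By monotonicity, the term of index $l$ in $\Psi(k)$ is $\Fb(2^l)$ for $l\ge M$ and $b(\lceil k/l\rceil)$ for $l<M$. With $V_i'=\min(V_i,M)$ we get
\begin{equation}\label{eq:trunc}
\EXP(V_i-V'_i)\le\sum_{l\ge M}\Fb(2^l)\le\Psi(k).
\end{equation}
If $M=1$, then $\sum_{i=1}^kV'_i\le k$, and the next two steps are not needed. Otherwise put $m=\lceil2k/M\rceil$, so that $m\le k$ and $mM\le3k$. At least $M/3$ indices satisfy $M/2\le l<M$, and each contributes at least $b(m)$ to $\Psi(k)$. Thus $Mb(m)\le3\Psi(k)$.

\emph{Coupling.} Cut $[1,k]$ into blocks of length $m$, the last possibly shorter, and sum $V'_i$ over each block. The block sums lie in $[0,3k]$. By Berbee's coupling, replace the odd-numbered sums by independent copies, and do the same for the even-numbered sums. The expected total error is at most
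\begin{equation}\label{eq:couple}
kMb(m)\le3k\Psi(k).
\end{equation}

\emph{Concentration.} Let $\tau=(q-1)/(q+1)$. Coupling $V'_i$ with a copy independent of $V'_0$ gives an event $E$ of probability at most $b(i)$ such that $\operatorname{cov}(V'_0,V'_i)\le\EXP[V'_0V'_i;E]$. Use $V_i'^2\le M^{1-\tau}V_i^{1+\tau}$ and H\"older's inequality, noting that $(1+\tau)/(1-\tau)=q$. This gives $\operatorname{cov}(V'_0,V'_i)\le C_1M^{1-\tau}b(i)^\tau$ for all $i\ge0$. By concavity, the variances of all the blocks add up to at most
\[
2kC_1M^{1-\tau}\sum_{i<m}b(i)^\tau\le2kC_1(mM)^{1-\tau}B(k)^\tau\le6C_1k^2\epsilon^\tau .
\]
Let $T$ be the sum of the odd, or of the even, independent copies. Bennett's inequality gives
\[
\PROB\{T-\EXP T>3ky\}\le(C_2\epsilon^\tau/y)^y\le\epsilon\,\mathrm e^{-y}\qquad\text{for }y\ge y_0=\max(\mathrm eC_2,1/\tau).
\]
Integrating, we obtain $\EXP(T-\EXP T-3ky_0)_+\le3k\epsilon$.

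\emph{Conclusion.} Let $a_0=1+6y_0+\sum_jf(j)\lceil\log j\rceil$. Combining the last bound with \eqref{eq:trunc} and \eqref{eq:couple},
\[
\EXP\Bigl(\sum_{i=1}^kV_i-a_0k\Bigr)_+\le4k\Psi(k)+6k\epsilon\le6k\Phi(k).
\]
Hence $\EXP(S_k-(2a_0+1)k)_+\le12k\Phi(k)$. Since $S\,\IND\{S>2x\}\le2(S-x)_+$, the lemma holds with $a=4a_0+2$. \qed

\end{document}
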